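\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\avg}{\frac{1}{|B|}\int_B}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}

\title{A Short Proof of $C_{n,m}$ for K\"ahler Fibre Spaces\\
with Big Determinant or over Complex Tori}
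\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Juanyong Wang's theorem that the klt version of the Iitaka
conjecture $C_{n,m}$ holds for a fibre space of compact K\"ahler manifolds when a
relative pluricanonical direct image has big determinant, or when the base is a
complex torus. We apply the optimal Ohsawa--Takegoshi theorem directly to the
$L^{2/m}$ integrals on the fibres. The singular fibres are controlled by the mean
value inequality, and over a torus the direct image is split by Liouville's theorem.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

For a fibre space $f:X\to Y$ of projective manifolds, or more generally of compact
K\"ahler manifolds, with general fibre $F$, the Iitaka conjecture $C_{n,m}$ is the
inequality
\[
\kappa(X)\geqslant\kappa(F)+\kappa(Y);
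\]
see \cite{Uen75}. Viehweg \cite{Vie83} approached it through the determinants of
the sheaves $f_*(mK_{X/Y})$, and Cao and P\u aun \cite{CP17} used these determinants
to settle the case of an abelian base. Juanyong Wang \cite{Wan19} extended both
results to klt pairs on K\"ahler manifolds. The purpose of this article is to
simplify the proof of his theorem.

\begin{mainthm}[Main Theorem]\label{A}
Let $X$ and $Y$ be compact K\"ahler manifolds, $f:X\to Y$ a surjective morphism with
connected general fibre $F$, and $\Delta$ an effective $\QQ$-divisor with
$(X,\Delta)$ klt. Put $\Delta_F=\Delta|_F$. The inequality
\[
\kappa(X,K_X+\Delta)\geqslant\kappa(F,K_F+\Delta_F)+\kappa(Y)
\]
holds in each of the following cases:
\begin{itemize}
\item[\rm(I)] $\det f_*\sO_X(mK_{X/Y}+m\Delta)$ is big for some $m>0$ with $m\Delta$
integral;
\item[\rm(II)] $Y$ is a complex torus.
\end{itemize}
\end{mainthm}

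Other routes to these statements exist. For projective $X$ and $\Delta=0$, Hacon,
Popa and Schnell \cite{HPS18} simplified (II) by combining generic vanishing with
singular Hermitian metrics on direct images. Finer decompositions of the direct
images are given in \cite{LPS20,Men21} for projective $X$, and in \cite{PPS17}, by
means of Hodge modules, for the canonical bundle of a K\"ahler manifold. A proof of
the whole conjecture, in orbifold form and in the Fujiki class, has been announced in
\cite{OAI26}; it uses period maps, the Ax--Schanuel theorem and the positivity of
stable families. See also \cite{Pos26} for an analytic treatment of the projective
case. Our proof does not rely on these results.

We now describe the argument. Throughout, $f$ and $\Delta$ are as in Theorem~\ref{A},
$m>0$ is an integer with $m\Delta$ integral, and
\[
d=\dim Y,\qquad D=K_{X/Y}+\Delta,\qquad \sF_m=f_*\sO_X(mD),\qquad
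r=\operatorname{rank}\sF_m,\qquad \Lambda=\det\sF_m .
\]
Part (I) follows from the next statement by one application of the
Ohsawa--Takegoshi theorem.

\begin{mainthm}\label{B}
Suppose $\sF_m\neq0$. For some positive multiple $\ell$ of $m$, the line bundle
$\ell D-f^*\Lambda$ carries a plurisubharmonic weight $\varphi$ with the following
property. For almost every $y\in Y$ and every $u\in H^0(X_y,mD)$, with local
coefficient $\hat u$,
\[
\varphi|_{X_y}\geqslant\frac{\ell}{m}\log|\hat u|^2-O(1).
\]
\end{mainthm}

The pseudoeffectivity of such a bundle is proved in \cite[Theorem 3.4]{CP17} and
\cite[\S3.2]{Wan19}, under a normal crossing hypothesis and after adding an
$f$-exceptional divisor. Like those papers, we start from Viehweg's determinant
section on a fibre power of $X$ and restrict to the diagonal. But we form the fibre
power only over the smooth locus, and we restrict a Bergman kernel instead of global
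sections. The mean value inequality on smooth fibres then bounds this kernel near the
singular ones. Along an exceptional divisor the Jacobian of $f$ vanishes, and the
same inequality turns this into the vanishing that makes the added divisor
unnecessary. The estimate is an elementary relative of the local bounds in
\cite{BP08,BP10} and \cite[Theorem 2.3]{CP17}.

For Part (II) we keep the dichotomy of \cite{CP17}: on a simple torus, $\Lambda$ is
ample or numerically trivial. The first case is covered by Part (I), and the second
by the following statement.

\begin{mainthm}\label{C}
If $Y$ is a complex torus and $\Lambda$ is numerically trivial, then $\sF_m$ is a
direct sum of torsion line bundles.
\end{mainthm}

To split $\sF_m$, we take a basis of maximal determinant in the $L^{2/m}$ unit ball of
one fibre and extend it over the universal cover of $Y$. Such bases go back to
Auerbach, and they are used for another purpose in \cite{FX26}. The equality argument
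that makes the extension bounded is adapted from the flatness criterion of
\cite[\S26]{HPS18}. Torsion is reduced to the case of the canonical bundle by a cyclic
cover, as in \cite{CP11,HPS18}; our trace splitting is a rank one analogue of a direct
summand construction in \cite{LPS20}.

Besides standard analytic geometry we quote two results, both of which are also inputs
of \cite{Wan19}: the Ohsawa--Takegoshi theorem on K\"ahler manifolds, and Botong Wang's
torsion theorem for the canonical bundle. The second can be replaced by a short
argument in classical Hodge theory, given in Appendix~\ref{app}. The proof does not use
flattening, the singularities of fibre powers, Nakayama's description of reflexive
hulls, singular Hermitian metrics of higher rank, the Iitaka fibration, Kawamata's
theorem on Albanese maps, or pluricanonical jumping loci.

The article is arranged as follows. The quoted results are stated in \S\ref{s1}, and
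\S\ref{s2} draws from them the positivity statement used in both parts.
Theorem~\ref{B} and Part (I) are proved in \S\ref{s3}, Theorem~\ref{C} in \S\ref{s4},
and Part (II) in \S\ref{s5}.

\section{Preliminary Results}\label{s1}

\subsection{Conventions}

Line bundles are usually written additively. A \emph{K\"ahler fibre space} is a proper
surjective holomorphic map with connected fibres from a K\"ahler manifold to a
connected complex manifold. By Stein factorization, $f$ is one. As usual, the general
fibre $F$ lies over a point outside a countable union of proper analytic subsets, so
that all the numbers $h^0(F,m(K_F+\Delta_F))$ take their generic values.

A singular metric on a line bundle is written $e^{-\phi}$ in local frames, and $\phi$
is called its \emph{weight}. Plurisubharmonic is abbreviated psh. If $s$ is a section,
$\hat s$ denotes its coefficient in a local frame, so that $\log|\hat s|^2$ is a psh
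weight. In the same way an effective $\QQ$-divisor $\Gamma$ on a manifold $M$ has a psh
weight $\phi_\Gamma$, and $(M,\Gamma)$ is klt exactly when $e^{-\phi_\Gamma}$ is
locally integrable. A section $u$ of $k(K_M+\Gamma)$ is a meromorphic $k$-canonical
form, and it defines the measure
\[
|u|^{2/k}=|\hat u|^{2/k}e^{-\phi_\Gamma}\,d\lambda ,
\]
where $\lambda$ is Lebesgue measure in local coordinates. We write $|B|=\lambda(B)$.

\subsection{Quoted Results}

\paragraph{(A) Plurisubharmonic functions.}
A psh function defined off a closed pluripolar set extends across that set if it is
locally bounded above near it. No bound is needed for an analytic set of codimension
at least two. We also use the mean value inequality for minimal submanifolds
\cite[Chapter 1]{CM11}, in the following special case.

\begin{lemma}\label{mean}
Let $Z$ be a closed complex submanifold, of pure dimension $n$, of a Euclidean ball of
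radius $\rho$, and suppose that $Z$ contains the centre $x$. Every smooth psh function
$w\geqslant0$ on $Z$ satisfies
\[
w(x)\leqslant\frac{n!}{\pi^n\rho^{2n}}\int_Z w\,dV,
\]
where $dV$ is the induced volume.
\end{lemma}

The point for us is that the constant does not depend on $Z$.

\paragraph{(B) The Ohsawa--Takegoshi theorem.}
The following are two special cases of the extension theorem of Cao
\cite[Theorem 1.3]{Cao17} and Zhou--Zhu \cite[Theorem 1.1]{ZZ18}.

\begin{thm}\label{OT}
Let $M$ be a K\"ahler manifold and $L$ a line bundle on $M$ with a psh weight $\phi$.
In both statements, assume that $\phi\not\equiv-\infty$ on each component of $Z$.
\begin{itemize}
\item[\rm(a)] Let $g:M\to B$ be a proper holomorphic map onto a ball $B\subset\CC^d$
whose centre is a regular value, and let $Z$ be the central fibre. Identify $K_M|_Z$
with $K_Z$ by the coordinates of $B$. Every $u\in H^0(Z,K_Z+L)$ with
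$\int_Z|u|^2e^{-\phi}<\infty$ extends to $U\in H^0(M,K_M+L)$ with
\[
\frac1{|B|}\int_M|U|^2e^{-\phi}\leqslant\int_Z|u|^2e^{-\phi}.
\]
\item[\rm(b)] Let $M$ be compact, let $H$ be a line bundle with a smooth semipositive
metric, and let $Z$ be the zero set of a section of $H^{\oplus d}$ transverse to the
zero section. Every section $u$ of $(K_M+L+(d+1)H)|_Z$ such that
$|\hat u|^2e^{-\phi}$ is locally integrable on $Z$ extends to $M$.
\end{itemize}
\end{thm}

\paragraph{(C) Torsion points.}
The last quoted result is used only in Lemma~\ref{can}, which is proved without it in
Appendix~\ref{app}.

\begin{thm}[{\cite[Corollary 1.4]{Wan16}}]\label{BW}
For a compact K\"ahler manifold $W$ and an integer $j>0$, the set
$\{\eta\in\Pic^0(W):h^0(W,K_W+\eta)\geqslant j\}$ is a finite union of translates of
subtori by torsion points.
\end{thm}

\section{Positivity of Extremal Weights}\label{s2}

In this section $g:M\to Z$ is a K\"ahler fibre space, $(M,\Gamma)$ is a klt pair with
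$\Gamma$ effective and $k\Gamma$ integral, and
\[
\sE=g_*\sO_M\bigl(k(K_{M/Z}+\Gamma)\bigr),\qquad
V_z=H^0\bigl(M_z,k(K_{M/Z}+\Gamma)\bigr).
\]
Choose a log resolution of $(M,\Gamma)$. Remove from $Z$ the critical values of $g$, of
the resolved map, and of its restrictions to the strata of the normal crossing
divisor. Remove also the points where $\dim V_z$ jumps. What remains is the complement
$Z^\circ$ of a proper analytic subset, and we call its points \emph{good}. Over
$Z^\circ$ the fibres $(M_z,\Gamma|_{M_z})$ are smooth klt pairs, and by Grauert's
theorem $\sE$ is a vector bundle with fibres $V_z$. For good $z$ and $u\in V_z$, put
\[
N_z(u)=\int_{M_z}|u|^{2/k}.
\]
This is finite, positive for $u\neq0$, and homogeneous of degree $2/k$.

The two statements below are variants of known arguments: the $L^{2/k}$ extension of
Berndtsson--P\u aun \cite{BP10} (see also \cite{Cao17}), and Guan and Zhou's
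derivation of positivity from the optimal constant \cite{GZ15} (see also
\cite{HPS18,DWZZ18}). We prove them in the form we need.

\subsection{Extension of Pluricanonical Forms}

Over a coordinate ball $B\subset Z$ we identify $K_{M/Z}$ with $K_M$. For
$U\in H^0(B,\sE)$, Fubini's theorem gives
\[
I(U):=\int_{g^{-1}(B)}|U|^{2/k}=\int_BN_t(U)\,d\lambda(t).
\]
Since $e^{-\phi_\Gamma}$ is locally bounded below by a positive constant and
$|\hat U|^{2/k}$ is psh, any family on which $I$ is bounded is locally bounded, hence
normal.

\begin{lemma}\label{ext}
Let $B$ be a ball, relatively compact in a chart of $Z$, with good centre $z$. Every
$u\in V_z$ extends to $U\in H^0(B,\sE)$ with
\[
\avg N_t(U)\,d\lambda(t)\leqslant N_z(u).
\]
\end{lemma}

\begin{proof}
Assume $u\neq0$. By Cartan's Theorem A, $u$ extends over a slightly larger ball, and
this extension has $I<\infty$ because $(M,\Gamma)$ is klt. By normality and Fatou's
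lemma there is an extension $U$ over $B$ that minimizes $I$. Apply
Theorem~\ref{OT}(a) to
\[
L=(k-1)K_M+k\Gamma,\qquad \phi=\tfrac{k-1}{k}\log|\hat U|^2+\phi_\Gamma .
\]
It gives an extension $U'$ of $u$ with $\int|U'/U|^2|U|^{2/k}\leqslant|B|N_z(u)$. By
H\"older's inequality,
\[
I(U)\leqslant I(U')=\int|U'/U|^{2/k}|U|^{2/k}
\leqslant\bigl(|B|N_z(u)\bigr)^{1/k}I(U)^{1-1/k}.
\]
Hence $I(U)\leqslant|B|N_z(u)$.
\end{proof}

\subsection{The Weight of a Multilinear Form}

\begin{prop}\label{psh}
Let $\xi:\sE^{\otimes p}\to Q$ be a non-zero morphism to a line bundle on $Z$. For
good $z$ put, in a local frame of $Q$,
\[
\psi(z)=\log\max\bigl\{|\xi(u_1,\dots,u_p)|^2:\ u_i\in V_z,\ N_z(u_i)\leqslant1\bigr\}.
\]
Then $\psi$ is psh on $Z^\circ$ and extends to a psh weight on $Q$ over $Z$.
\end{prop}

\begin{proof}
By Fatou's lemma, $N$ is lower semicontinuous on the total space of $\sE|_{Z^\circ}$.
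As $N$ is homogeneous and positive off the zero section, the set $\{N\leqslant1\}$ is
proper over $Z^\circ$. So the maximum exists and $\psi$ is upper semicontinuous.

Let $B$ be a coordinate ball with good centre $z$, over which $Q$ is trivial. Choose
$u_1,\dots,u_p$ attaining the maximum at $z$, extend them to $U_1,\dots,U_p$ by
Lemma~\ref{ext}, and put $h=\xi(U_1,\dots,U_p)\in\sO(B)$. Then
\[
\log|h(z)|^2=\psi(z),\qquad
\log|h(t)|^2\leqslant\psi(t)+k\sum_i\log N_t(U_i)\quad(t\in B\cap Z^\circ).
\]
If $\overline B\subset Z^\circ$ and $\psi(z)>-\infty$, Jensen's inequality gives
\[
\psi(z)\leqslant\avg\log|h|^2\leqslant\avg\psi+k\sum_i\log\Bigl(\avg N_t(U_i)\Bigr)
\leqslant\avg\psi .
\]
Thus $\psi$ is subharmonic in every holomorphic coordinate system, which means that it
is psh.

It remains to bound $\psi$ above near an arbitrary point of $Z$, which we take as the
origin of a chart. For small $\rho$ and good $z$ with $|z|<\rho$, perform the
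construction above on $B=B(z,3\rho)$. This ball contains $B_0=B(0,2\rho)$, so as $z$
varies the $U_i$ form a locally bounded family on $g^{-1}(B_0)$. The functions $h$ are
therefore uniformly bounded on compact subsets of $B_0\cap Z^\circ$. Each point of
$B_0$ has a neighbourhood covered by discs in $B_0$ whose boundaries stay in one such
compact subset. By the maximum principle, the $h$ are uniformly bounded on compact
subsets of $B_0$. Since $\psi(z)=\log|h(z)|^2$, this is the required bound.
\end{proof}

\section{Fibre Spaces with Big Determinant}\label{s3}

We may assume $d\geqslant1$, since all the statements are trivial when $Y$ is a point.

\subsection{Comparison of the Relative Canonical Bundle with the Determinant}

\begin{proof}[Proof of Theorem~\ref{B}]
The image of $\bigwedge^r\sF_m\to\Lambda$ is $\mathfrak a\Lambda$ for an ideal sheaf
$\mathfrak a$. Its zero set has codimension at least two, because $\sF_m$ is torsion
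free. Write
\[
\mathfrak a\cdot\sO_X=\mathfrak b\cdot\sO_X(-E),
\]
where $E$ is an effective divisor and the zero set $V(\mathfrak b)$ has codimension at
least two in $X$. The proof has three steps.

\paragraph{(A) A klt pair on the fibre power.}
Let $Y^\circ$ be the set of good points for $(f,\Delta,m)$, and let $g:P\to Y^\circ$ be
the $r$-fold fibre power of $f^{-1}(Y^\circ)$. This is a smooth K\"ahler fibre space
with fibres $P_y=X_y^r$. The pair $(P,\sum_j\pr_j^*\Delta)$ is klt: the fibre power of
the log resolution used to define $Y^\circ$ is a log resolution of it, with the same
coefficients. The maps
\[
u_1\wedge\dots\wedge u_r\longmapsto\det\bigl(u_i(x_j)\bigr),
\qquad (x_1,\dots,x_r)\in X_y^r,
\]
define a section $S$ of $\sum_j\pr_j^*(mD)-g^*\Lambda$ which vanishes identically on no
fibre. Fix a multiple $k$ of $m$, at least equal to every multiplicity of $E$, and so
large that
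\[
\Gamma=\sum_j\pr_j^*\Delta+\tfrac1k\operatorname{div}(S)
\]
is klt near one fibre of $g$. After removing from $Y^\circ$ the image of the non-klt
locus, which is a proper analytic subset, we are in the setting of \S\ref{s2}. Let $Y'$
be the resulting set of good points. Its complement in $Y$ is closed and pluripolar.
Note that
\[
k(K_{P/Y}+\Gamma)\simeq\sum_j\pr_j^*\bigl((k+m)D\bigr)-g^*\Lambda .
\]
Once a frame of $\Lambda$ is chosen, the sections of this bundle on $P_y$ are the
meromorphic $k$-canonical forms $U/S$ with
$U\in H^0\bigl(X_y^r,\sum_j\pr_j^*(k+m)D\bigr)$.

\paragraph{(B) The Bergman kernel on the diagonal.}
Put $\ell=r(k+m)$. For $y\in Y'$ and $x\in X_y$, define
\[
\varphi(x)=\log\max\Bigl\{|\hat U(x,\dots,x)|^2:\ \int_{P_y}|U/S|^{2/k}\leqslant1\Bigr\}.
\]
Given $u\in H^0(X_y,mD)$, the section $U=\prod_j\pr_j^*u^{(k+m)/m}$ has finite integral,
because $y$ is good. Hence $\varphi\geqslant\frac\ell m\log|\hat u|^2-O(1)$ on $X_y$.

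Now pull $(P,\Gamma)$ back by the submersion $f^{-1}(Y')\to Y'$. The new fibre space has
the section $x\mapsto(x,\dots,x)$, and evaluation along this section is a linear form
with values in $\ell D-f^*\Lambda$. By Proposition~\ref{psh} with $p=1$, $\varphi$ is a
psh weight on this bundle over $f^{-1}(Y')$. To extend it to $X$, it suffices to bound
it above near each point $x_0\notin V(\mathfrak b)$.

\paragraph{(C) The estimate near the singular fibres.}
Choose coordinates near $x_0$ and $f(x_0)$, and a frame $\omega$ of $\Lambda$. The ideal
$\mathfrak a\cdot\sO_{X,x_0}$ is principal, so it is generated by one member of any
generating set. Thus there are sections $s_1,\dots,s_r$ of $\sF_m$ near $f(x_0)$ with
\[
s_1\wedge\dots\wedge s_r=a\,\omega,\qquad a\circ f\text{ a local equation of }E .
\]
Let $\zeta$ be a reduced local equation of $E$, with $\zeta=1$ if $x_0\notin E$. Let $J$
be the Euclidean norm of the vector of $d\times d$ minors of $df$. At a smooth point of
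the support of $E$, the differential $df$ has rank at most $d-2$ along the support,
hence rank at most $d-1$. So $\zeta$ divides all these minors. On a small coordinate
ball $\Omega$ centred at $x_0$ we therefore have
\begin{equation}\label{J}
J\leqslant C|\zeta|,\qquad |\zeta|^k\leqslant C|a\circ f| .
\end{equation}
Here and below, the positive constants do not depend on $x$, $y$ or $U$.

Let $y\in Y'$ and $Z_y=(X_y\cap\Omega)^r$. The functions $\zeta$ and $a\circ f$ have no
zeros on $X_y\cap\Omega$. Since $S=\det(s_i(x_j))/a(y)$, we have
$|\hat S|\leqslant C/|a(y)|$ on $Z_y$. The coordinate frame of $K_{X/Y}$ induces on
$X_y\cap\Omega$ the measure $J^{-2}dV$, where $dV$ is the Euclidean volume of this
submanifold. As $\phi_\Delta$ is bounded above, \eqref{J} gives
\[
\int_{P_y}|U/S|^{2/k}\geqslant c\,|a(y)|^{2/k}
\int_{Z_y}|\hat U|^{2/k}\prod_j|\zeta(x_j)|^{-2}\,dV .
\]
The last integrand is the decreasing limit, as $\varepsilon\to0$, of the smooth psh
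functions $(|\hat U|^2+\varepsilon)^{1/k}\prod_j|\zeta(x_j)|^{-2}$ on $Z_y$. For
$x\in X_y\cap\frac12\Omega$, apply Lemma~\ref{mean} to $Z_y$ on a ball of fixed radius
centred at $(x,\dots,x)$. We obtain
\[
\int_{P_y}|U/S|^{2/k}\geqslant c'\,|a(y)|^{2/k}\,|\hat U(x,\dots,x)|^{2/k}\,
|\zeta(x)|^{-2r}.
\]
Consequently
\[
e^{\varphi(x)}\leqslant C\,\frac{|\zeta(x)|^{2kr}}{|a(f(x))|^2},
\]
which is bounded by \eqref{J}. Thus $\varphi$ extends to $X\setminus V(\mathfrak b)$,
and then to $X$.
\end{proof}

\subsection{Proof of Part (I) of the Main Theorem}

As $\Lambda$ is big and $d\geqslant1$, we have $\sF_m\neq0$, and $Y$ is projective by
Moishezon's theorem. Fix a very ample line bundle $A$ on $Y$, and take $\ell$ and
$\varphi$ from Theorem~\ref{B}.

\paragraph{Step 1: $qD-f^*A$ has a non-zero section for some $q>0$.}
By Kodaira's lemma, for a large multiple $q$ of $m$ there is an effective $\QQ$-divisor
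\[
G\sim_\QQ\tfrac{q-1}{\ell}\Lambda-K_Y-(d+2)A .
\]
Define the line bundle $L$ by $K_X+L+(d+1)f^*A=qD-f^*A$. Then
\[
L\sim_\QQ\tfrac{q-1}{\ell}(\ell D-f^*\Lambda)+\Delta+f^*G,
\]
so $L$ has the psh weight $\phi=\frac{q-1}{\ell}\varphi+\phi_\Delta+\phi_G\circ f$.
Choose $d$ members of $|A|$ that meet transversally in a finite set of good points,
none lying on $G$, at all of which the lower bound of Theorem~\ref{B} holds. Almost
every choice will do. Let $Z\subset X$ be the preimage of this set, and take
$u\in H^0(Z,mD)$ non-zero on each component. Locally on $Z$,
\[
|\hat u|^{2q/m}e^{-\phi}\leqslant C\,|\hat u|^{2/m}e^{-\phi_\Delta},
\]
and the right side is integrable. Since $f^*A$ is trivial on $Z$,
Theorem~\ref{OT}(b) with $H=f^*A$ extends $u^{q/m}$ to a section of $qD-f^*A$.

\paragraph{Step 2: conclusion.}
This step is classical. Choose a multiple $j$ of $m$ such that the image of the map
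given by $|j(K_F+\Delta_F)|$ has dimension $\kappa(F,K_F+\Delta_F)$, and then $b>0$ such
that $\sF_j\otimes A^{\otimes b}$ is globally generated. The map given by
$|jD+(b+1)f^*A|$ restricts on $F$ to the map just chosen, and $f$ factors through it.
Its image therefore has dimension at least $\kappa(F,K_F+\Delta_F)+d$. By Step~1, this
linear system embeds in $|(j+(b+1)q)D|$, so
\[
\kappa(X,D)\geqslant\kappa(F,K_F+\Delta_F)+d .
\]
If $\kappa(Y)=-\infty$ there is nothing to prove. Otherwise a multiple of $K_Y$ is
effective, so $\kappa(X,K_X+\Delta)\geqslant\kappa(X,D)$. As $d\geqslant\kappa(Y)$,
Part (I) follows. \qed

\begin{rmk}
It is useful that Theorem~\ref{B} requires no change of base, because hypothesis (I)
need not survive a blow-up of $Y$. Let $Y_1\to Y=\PP^2$ be the blow-up of a point, and
let $X\to Y_1$ be the pull-back of a relatively minimal rational elliptic surface by
the ruling $Y_1\to\PP^1$. Over $Y$ the direct image is $\sO_{\PP^2}(m)$. Over $Y_1$ it is
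the pull-back of $\sO_{\PP^1}(m)$, which is not big.
\end{rmk}

\section{Direct Images with Numerically Trivial Determinant}\label{s4}

From now on $Y=T=\CC^d/\Pi$ is a complex torus, so that $D=K_X+\Delta$. We identify
$\Pic^0(T)$ with the group of unitary characters of $\Pi$. When $\sF_m\neq0$, let $\psi$
be the psh weight on $\Lambda$ that Proposition~\ref{psh} associates with the wedge
product $\sF_m^{\otimes r}\to\Lambda$. Theorem~\ref{C} is the combination of
Propositions~\ref{split} and~\ref{tors}.

\subsection{Splitting into Flat Line Bundles}

\begin{prop}\label{split}
If $\sF_m\neq0$ and $\Lambda$ is numerically trivial, then $\sF_m$ is a direct sum of
elements of $\Pic^0(T)$.
\end{prop}

\begin{proof}
The positive current $i\partial\bar\partial\psi$ is cohomologous to zero, so it
vanishes. Pull everything back to $\CC^d$, where $\Lambda$ then has a holomorphic frame
in which $\psi\equiv0$. Write $[u_1,\dots,u_r]$ for the coefficient of
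$u_1\wedge\dots\wedge u_r$ in this frame. For every good $t$ and all $u_i\in V_t$, the
definition of $\psi$ gives the Hadamard-type inequality
\begin{equation}\label{Had}
\bigl|[u_1,\dots,u_r]\bigr|^{2/m}\leqslant\prod_iN_t(u_i),
\end{equation}
and equality holds for some basis. We may assume that $0$ is good. Fix a basis of $V_0$
with $N_0(u_i)=1$ and $[u_1,\dots,u_r]=1$.

Let $B$ be any ball centred at $0$. Extend the $u_i$ to sections $U_i$ over $B$ by
Lemma~\ref{ext}, and put $h=[U_1,\dots,U_r]\in\sO(B)$. By subharmonicity, \eqref{Had}
and the inequality between the geometric and arithmetic means,
\[
1=|h(0)|^{\frac2{mr}}\leqslant\avg|h|^{\frac2{mr}}
\leqslant\avg\prod_iN_t(U_i)^{\frac1r}
\leqslant\avg\frac1r\sum_iN_t(U_i)\leqslant1 .
\]
So equality holds throughout. The spherical means of $|h|^{2/(mr)}$ are non-decreasing
in the radius, hence all equal to $1$. Parseval's formula for a branch of $h^{1/(mr)}$
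near $0$ then shows that $h\equiv1$. The remaining equalities give $N_t(U_i)=1$ for
almost every $t\in B$.

Let the radius tend to infinity. By normality and Fatou's lemma, a subsequence
converges to sections $U_1,\dots,U_r$ over $\CC^d$ with
\[
[U_1,\dots,U_r]\equiv1,\qquad N_t(U_i)\leqslant1\ \text{ for almost every }t .
\]
Any local section $U$ of the pull-back of $\sF_m$ satisfies Cramer's rule
\[
U=\sum_i\,[U_1,\dots,U_{i-1},U,U_{i+1},\dots,U_r]\;U_i ,
\]
first over good points and then everywhere, as the sheaf is torsion free. So this
pull-back is free with basis $U_1,\dots,U_r$.

For $\gamma\in\Pi$ write $\gamma^*U_j=\sum_ic_{ij}(\gamma)U_i$. Since $N$ is invariant
under $\Pi$, Cramer's rule and \eqref{Had} show that the entire functions
$c_{ij}(\gamma)$ have modulus at most $1$. By Liouville's theorem they are constant.
Hence $\sF_m$ is the flat bundle of a bounded representation of the abelian group
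$\Pi$, and such a representation is a direct sum of unitary characters.
\end{proof}

\subsection{Torsion of the Summands}

We first treat the canonical bundle. Here the fibres need not be connected.

\begin{lemma}\label{can}
Let $g:W\to T$ be a surjective morphism from a connected compact K\"ahler manifold, and
let $\beta\in\Pic^0(T)$. If $\sO_T$ is a direct summand of $g_*K_W\otimes\beta$, then
$\beta$ is torsion.
\end{lemma}

\begin{proof}
Write $g_*K_W\otimes\beta=\sO_T\oplus\sG$. For $\eta\in\Pic^0(T)$,
\[
h^0\bigl(W,K_W+g^*(\beta+\eta)\bigr)=h^0(T,\eta)+h^0(T,\sG\otimes\eta).
\]
The first term on the right vanishes unless $\eta=0$, and the second is upper
semicontinuous. So the left side has a strict local maximum at $\eta=0$. By
Theorem~\ref{BW}, $\beta$ is then an isolated point of $(g^*)^{-1}(\tau+T')$ for some
torsion point $\tau$ and some subtorus $T'$ of $\Pic^0(W)$. This set is a coset of the
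compact group $(g^*)^{-1}(T')$, which must therefore be finite. The group contains a
positive multiple of $\beta$, so $\beta$ is torsion.
\end{proof}

\begin{prop}\label{tors}
If $\alpha\in\Pic^0(T)$ and $\sO_T$ is a direct summand of $\sF_m\otimes\alpha$, then
$\alpha$ is torsion.
\end{prop}

\begin{proof}
Let $s\in H^0(X,mD+f^*\alpha)$ generate the summand. Write $\alpha=m\beta$ with
$\beta\in\Pic^0(T)$, and give $\beta$ its flat metric. We regard $s$ as a meromorphic
section of $m(K_X+f^*\beta)$. Over the complement $X^*$ of its zeros and poles, its
$m$-th roots form an \'etale cover. Take a connected component of this cover, close it
up in the $\PP^1$-bundle that compactifies $K_X+f^*\beta$, and desingularize by
blow-ups. We get a compact K\"ahler manifold $W$ and a generically finite morphism
$\nu:W\to X$. Put $g=f\circ\nu$. The tautological root is a section $\sigma$ of
$K_W+g^*\beta$ over $\nu^{-1}(X^*)$, and
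\[
\int_W|\sigma|^2=\deg\nu\int_X|s|^{2/m}<\infty .
\]
Hence $\sigma$ extends holomorphically to $W$.

Let $\tau$ be a section of $g_*K_W\otimes\beta$ over an open set $O\subset T$, and put
$h=\Tr_\nu(\tau/\sigma)/\deg\nu$. This function is holomorphic on $f^{-1}(O)\cap X^*$.
For compact $K\subset O$, the Cauchy--Schwarz inequality gives
\[
\int_{f^{-1}(K)}|h|^2|s|^{2/m}\leqslant\frac1{\deg\nu}\int_{g^{-1}(K)}|\tau|^2<\infty .
\]
Locally $|\hat s|^2\leqslant C|\hat s|^{2/m}e^{-\phi_\Delta}$. So $h\hat s$ is locally
square integrable, and $hs$ extends to a holomorphic section of $mD+f^*\alpha$ over
$f^{-1}(O)$. We have constructed a morphism
\[
g_*K_W\otimes\beta\longrightarrow\sF_m\otimes\alpha,\qquad\tau\longmapsto hs,
\]
which sends $\sigma$ to $s$. Composing it with the projection onto $\sO_T\cdot s$ shows
that $\sO_T\cdot\sigma$ is a direct summand of $g_*K_W\otimes\beta$. By
Lemma~\ref{can}, $\beta$ is torsion, and so is $\alpha$.
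\end{proof}

\section{Fibre Spaces over Complex Tori}\label{s5}

We prove Part (II), that is, $\kappa(X,K_X+\Delta)\geqslant\kappa(F,K_F+\Delta_F)$, by
induction on $d$. The case $d=0$ is trivial.

\subsection{Reduction to a Simple Torus}

Suppose that $T$ has a subtorus $T'\neq0,T$. Let $X'$ be a general fibre of
$X\to T/T'$. It is a compact K\"ahler manifold, the pair $(X',\Delta|_{X'})$ is klt, and
$f$ makes it a fibre space over a translate of $T'$. By Fubini's theorem we can choose
$X'$ so that almost all of its fibres are general fibres of $f$. Two applications of the
induction hypothesis give
\[
\kappa(X,K_X+\Delta)\geqslant\kappa(X',K_{X'}+\Delta|_{X'})
\geqslant\kappa(F,K_F+\Delta_F).
\]

\subsection{End of the Proof}

Now let $T$ be simple. We may assume $\kappa(F,K_F+\Delta_F)\geqslant0$. Choose $m$ such
that the map $\Phi$ given by $|m(K_F+\Delta_F)|$ has image of this dimension. Averaging
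$i\partial\bar\partial\psi$ over the translations of $T$ shows that $c_1(\Lambda)$ is
represented by a semipositive constant Hermitian form. The imaginary part of this form
is integral on $\Pi$, so its kernel is the tangent space of a subtorus. Hence $\Lambda$
is ample or numerically trivial.

In the first case Part (I) applies. In the second case, Theorem~\ref{C} provides torsion
points $\alpha_i\in\Pic^0(T)$ and sections $s_i\in H^0(X,mD+f^*\alpha_i)$,
$1\leqslant i\leqslant r$, that restrict to a basis of $H^0(F,m(K_F+\Delta_F))$. Choose
$n>0$ with $n\alpha_i=0$ for all $i$. Then the $s_i^n$ are sections of
$nm(K_X+\Delta)$. On $F$, the map $[s_1^n:\dots:s_r^n]$ is $\Phi$ followed by a finite
endomorphism of $\PP^{r-1}$, so its image has dimension $\kappa(F,K_F+\Delta_F)$. This
proves Part (II) and completes the proof of the Main Theorem. \qed

\appendix
\section{A Direct Proof of Lemma~\ref{can}}\label{app}

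This appendix is needed only if one wishes to avoid Theorem~\ref{BW}. The method is that
of the theorem of the fixed part \cite{Sch73}, combined with Kronecker's theorem as in
\cite[\S4.2]{Del71} and \cite{PPS17}.

Let $T^\circ$ be the set of regular values of $g$, let $\Omega\subset\CC^d$ be its
preimage, and let $e=\dim W-d$. Pull $R^eg_*\CC$ back to $\Omega$. The K\"ahler class
makes it a polarized variation of Hodge structure, with Hodge bundles
$\mathcal H^p=H^{p,e-p}$. We use two standard facts \cite{Sch73,SS22}.
\begin{itemize}
\item The flat connection is $\nabla=\mathcal D+\theta+\theta^*$. Here $\mathcal D$ is the
Chern connection of the Hodge metric on the $\mathcal H^p$, and $\theta$ is a
$(1,0)$-form that lowers $p$ by one. If $w$ is a holomorphic section of $\mathcal H^p$
with $\theta w=0$, then in any coordinate direction $z$, Griffiths' curvature formula
reads
\begin{equation}\label{Gr}
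\partial_z\partial_{\bar z}|w|^2=|\mathcal D_zw|^2+|(\theta_z)^*w|^2,
\quad\text{whence}\quad
\partial_z\partial_{\bar z}\log|w|^2\geqslant\frac{|(\theta_z)^*w|^2}{|w|^2}.
\end{equation}
\item On a punctured unit disc, Ahlfors' lemma gives
$|\theta_z|\leqslant C/\bigl(|z|\,|\log|z||\bigr)$, with $C$ depending only on the rank
\cite[\S3.3]{SS22}.
\end{itemize}

\paragraph{(A) A flat section.}
By duality, the projection $g_*K_W\otimes\beta\to\sO_T$ is a non-zero holomorphic section
$v$ of $\mathcal H^0$ over $\Omega$. It satisfies $\gamma^*v=\chi(\gamma)v$ for
$\gamma\in\Pi$, where $\chi$ is the unitary character of $\beta$ or its inverse. By
Proposition~\ref{psh} with $k=p=1$ and $\Gamma=0$, the function $\log|v|^2$ extends to a
psh function on $T$. (In this case Lemma~\ref{ext} is Theorem~\ref{OT}(a) itself, so the
fibres need not be connected.) Hence $|v|$ is constant. Since $\theta v=0$, \eqref{Gr}
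gives $\nabla v=0$. Each $\chi(\gamma)$ is therefore an eigenvalue of a monodromy
operator on $H^e(W_t,\ZZ)$, and so an algebraic integer.

\paragraph{(B) The conjugates of $\chi$ are unitary.}
Let $\iota$ be a field automorphism of $\CC$. Acting on the coefficients of
$R^eg_*\QQ\otimes\CC$, it carries $v$ to a flat section $v'$ with multiplier
$\iota\circ\chi$. Let $\mu$ be the real linear form on $\CC^d$ with
$\mu(\gamma)=\log|\iota\chi(\gamma)|^2$ for $\gamma\in\Pi$. Let $w$ be the component of
$v'$ in $\mathcal H^p$, for the least $p$ for which this is not identically zero, and let
$w_1$ be the component in $\mathcal H^{p+1}$. The equation $\nabla v'=0$ shows that $w$ is
holomorphic, that $\theta w=0$, and that $\mathcal D_zw=-\theta_zw_1$. By \eqref{Gr},
$\log|w|^2-\mu$ descends to a psh function on $T^\circ$.

Suppose that $T\setminus T^\circ$ is given locally by $z_1=0$. Flatness of $v'$ gives
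$|\partial_{z_1}\log|v'|^2|\leqslant2|\theta_{z_1}|$. Integrating the bound on $\theta$
yields
\[
\log|w|^2\leqslant\log|v'|^2\leqslant C\log|\log|z_1||+C',
\]
locally uniformly in the other coordinates. The maximum principle, applied to
$\log|w|^2+\varepsilon\log|z_1|$ as $\varepsilon\to0$, shows that $\log|w|^2$ is locally
bounded above. The other points of $T\setminus T^\circ$ lie in an analytic set of
codimension at least two. So $\log|w|^2-\mu$ extends to a psh function on $T$, and is
constant.

In particular $\log|w|^2$ is pluriharmonic, so $\theta^*w=0$ by \eqref{Gr}. Then
\[
\partial_z|w|^2=\langle\mathcal D_zw,w\rangle=-\langle w_1,(\theta_z)^*w\rangle=0,
\]
and $\mu=0$. Thus all conjugates of the algebraic integer $\chi(\gamma)$ have modulus one.
By Kronecker's theorem it is a root of unity. As $\Pi$ is finitely generated, $\beta$ is
torsion. \qed

\begin{thebibliography}{DWZZ18}

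\bibitem[BP08]{BP08}
B.~Berndtsson and M.~P\u aun.
Bergman kernels and the pseudoeffectivity of relative canonical bundles.
\emph{Duke Math. J.} 145 (2008), 341--378.

\bibitem[BP10]{BP10}
B.~Berndtsson and M.~P\u aun.
Bergman kernels and subadjunction. arXiv:1002.4145.

\bibitem[Cao17]{Cao17}
J.~Cao.
Ohsawa--Takegoshi extension theorem for compact K\"ahler manifolds and applications.
In \emph{Complex and Symplectic Geometry}, Springer INdAM Ser. 21 (2017), 19--38.

\bibitem[CM11]{CM11}
T.~H. Colding and W.~P. Minicozzi II.
\emph{A Course in Minimal Surfaces}. Grad. Stud. Math. 121, AMS, 2011.

\bibitem[CP11]{CP11}
F.~Campana and T.~Peternell.
Geometric stability of the cotangent bundle and the universal cover of a projective
manifold. \emph{Bull. Soc. Math. France} 139 (2011), 41--74.

\bibitem[CP17]{CP17}
J.~Cao and M.~P\u aun.
Kodaira dimension of algebraic fiber spaces over abelian varieties.
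\emph{Invent. Math.} 207 (2017), 345--387.

\bibitem[Del71]{Del71}
P.~Deligne.
Th\'eorie de Hodge II. \emph{Publ. Math. IH\'ES} 40 (1971), 5--57.

\bibitem[DWZZ18]{DWZZ18}
F.~Deng, Z.~Wang, L.~Zhang and X.~Zhou.
New characterizations of plurisubharmonic functions and positivity of direct image
sheaves. arXiv:1809.10371.

\bibitem[FX26]{FX26}
J.~Fu and Y.~Xiao.
Positivity of relative pluricanonical direct images via fixed-point metrics.
arXiv:2610.35590.

\bibitem[GZ15]{GZ15}
Q.~Guan and X.~Zhou.
A solution of an $L^2$ extension problem with an optimal estimate and applications.
\emph{Ann. of Math.} 181 (2015), 1139--1208.

\bibitem[HPS18]{HPS18}
C.~Hacon, M.~Popa and C.~Schnell.
Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and
P\u aun. \emph{Contemp. Math.} 712 (2018), 143--195.

\bibitem[LPS20]{LPS20}
L.~Lombardi, M.~Popa and C.~Schnell.
Pushforwards of pluricanonical bundles under morphisms to abelian varieties.
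\emph{J. Eur. Math. Soc.} 22 (2020); arXiv:1705.01975.

\bibitem[Men21]{Men21}
F.~Meng.
Pushforwards of klt pairs under morphisms to abelian varieties.
\emph{Math. Ann.} 380 (2021); arXiv:2005.13761.

\bibitem[OAI26]{OAI26}
OpenAI.
Orbifold and logarithmic Iitaka subadditivity.
Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Pos26]{Pos26}
\emph{Positivity of Hodge line bundles and an analytic proof of Iitaka subadditivity}.
Preprint, arXiv:2612.28601.

\bibitem[PPS17]{PPS17}
G.~Pareschi, M.~Popa and C.~Schnell.
Hodge modules on complex tori and generic vanishing for compact K\"ahler manifolds.
\emph{Geom. Topol.} 21 (2017); arXiv:1505.00635.

\bibitem[Sch73]{Sch73}
W.~Schmid.
Variation of Hodge structure: the singularities of the period mapping.
\emph{Invent. Math.} 22 (1973), 211--319.

\bibitem[SS22]{SS22}
C.~Sabbah and C.~Schnell.
Degenerating complex variations of Hodge structure in dimension one.
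arXiv:2206.08166.

\bibitem[Uen75]{Uen75}
K.~Ueno.
\emph{Classification Theory of Algebraic Varieties and Compact Complex Spaces}.
Lecture Notes in Math. 439, Springer, 1975.

\bibitem[Vie83]{Vie83}
E.~Viehweg.
Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces.
\emph{Adv. Stud. Pure Math.} 1 (1983), 329--353.

\bibitem[Wan16]{Wan16}
B.~Wang.
Torsion points on the cohomology jump loci of compact K\"ahler manifolds.
\emph{Math. Res. Lett.} 23 (2016), 545--563.

\bibitem[Wan19]{Wan19}
J.~Wang.
On the Iitaka conjecture $C_{n,m}$ for K\"ahler fibre spaces. arXiv:1907.06705.

\bibitem[ZZ18]{ZZ18}
X.~Zhou and L.~Zhu.
An optimal $L^2$ extension theorem on weakly pseudoconvex K\"ahler manifolds.
\emph{J. Differential Geom.} 110 (2018), 135--186.

\end{thebibliography}
\end{document}
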